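\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}

\title{Finitely presented linear groups with decidable periodic domino problem are virtually free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No algorithm decides whether a finite set of tiles admits a periodic tiling of $\Z^2$, while for free groups there is such an algorithm. We prove that on a finitely presented linear group this problem is decidable if and only if the group is virtually free. The same holds for every finitely presented residually finite group whose word problem is solvable in time $2^{O(n)}$. For groups that are not large, no assumption on the word problem is needed.
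\end{abstract}

\noindent{\bf Keywords:} domino problem, periodic tiling, subshift of finite type, virtually free group, linear group.

\noindent{\bf MSC 2020 Classification:} 37B51, 20F10, 20F65, 03D35, 05B45.

\section{Introduction}

Following Berger's theorem \cite{Ber} that tileability of $\Z^2$ is undecidable, Gurevich \& Koryakov \cite{GK} proved that the existence of a periodic tiling is undecidable too. Both questions make sense on any finitely generated group $G$. The \emph{domino problem} of $G$ asks whether a given subshift of finite type is non-empty, and the \emph{periodic domino problem} asks whether it contains a finite orbit; see Section~\ref{defs} for details. Both are decidable when $G$ is virtually free (see \cite{Pia} and Lemma~\ref{vf}).

Ballier \& Stein \cite{BS} conjectured that no other group has decidable domino problem. Their conjecture has been confirmed for, among others, Baumslag--Solitar groups \cite{AK}, groups containing a product of two infinite finitely generated groups \cite{Jea}, and hyperbolic groups \cite{Bar}. These proofs find a Euclidean or hyperbolic grid in the group and compute on it. We settle the periodic counterpart of the conjecture for all finitely presented linear groups, over any field.

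\begin{theorem}\label{linear}
Let $G$ be a finitely presented linear group. Then the periodic domino problem of $G$ is decidable if and only if $G$ is virtually free.
\end{theorem}

Finitely generated linear groups are residually finite by Malcev's theorem, and their word problem is solvable in polynomial time \cite{LZ,Sim}. We use nothing else about them: the undecidability in Theorem~\ref{linear} is a special case of the following.

\begin{theorem}\label{main}
Let $G$ be a finitely presented, residually finite group whose word problem is solvable in time $2^{O(n)}$. If $G$ is not virtually free, then its periodic domino problem is undecidable.
\end{theorem}

This also covers every residually finite automatic group. Some hypothesis on finite quotients is unavoidable, since on an infinite simple group periodic tilings are constant.

Recall that a group is \emph{large} if a subgroup of finite index maps onto a non-abelian free group. The time bound is only needed for such groups.

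\begin{theorem}\label{small}
Let $G$ be a finitely presented, residually finite group that is neither virtually free nor large. Then its periodic domino problem is undecidable.
\end{theorem}

For example, amenable groups and Kazhdan groups are never large. We leave open the case of large groups with a harder word problem, and we do not settle the Ballier--Stein conjecture itself; see Section~\ref{questions}.

\medskip
In place of a grid we use the fact that minimal cuts in a finitely presented group are connected \cite{BB,Tim}. A ball of radius $n$ thus contains $n$ disjoint connected spheres, as in the volume estimate of Benjamini \& Georgakopoulos \cite{BG}, and each of them can carry one cell of a Turing tape.

The difficulty is that local rules cannot tell a ball of $G$ from a ball of a quotient, in which these spheres may fall apart. We overcome this by making each ball count its own vertices and compare the result with the true number, which is computed by smaller balls. This is in the spirit of the inductive counting of Immerman and Szelepcs\'enyi \cite{Imm,Sze}, and of the self-verifying tilings of \cite{DRS}. Other borrowed ideas are credited where they appear.

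\section{Preliminaries}

\subsection{Basic definitions}\label{defs}

Let $S\not\ni1$ be a finite symmetric generating set of $G$, and let $\Delta:=|S|$. We identify $G$ with its Cayley graph, in which $v$ is joined to $vs$ for each $s\in S$. We write $d$ for the graph distance, $|v|:=d(1,v)$, and $B_v(r)$ for the ball of radius $r$ around $v$.

A \emph{tile set} consists of a finite alphabet $A$, words $w_1,\dots,w_k$ over $S$, and a set $P\subseteq A^k$. A \emph{tiling} of a right $G$-set $Y$ is a map $x:Y\to A$ such that $(x(yw_1),\dots,x(yw_k))\in P$ for every $y\in Y$. The tilings of $G$ itself form a subshift of finite type, on which $G$ acts by left translations.

A \emph{periodic tiling} is a tiling of a non-empty finite $G$-set, or equivalently a tiling of $G$ with finite orbit. The \emph{periodic domino problem} asks whether a given tile set has one. A periodic tiling lifts to a tiling of $G/N$ for every small enough normal subgroup $N$ of finite index.

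We describe tile sets by labelling vertices and edges with symbols from finite sets, subject to rules that can be checked within a bounded distance. The group is fixed throughout, so our reductions may use any finite amount of information about it.

A \emph{flow} on a graph, possibly with multiple edges, is an antisymmetric function $\phi$ on the directed edges. Its \emph{divergence} $\dv\phi(v)$ is the total flow out of $v$. We will use the integrality theorem: if a real flow on a finite graph has integer divergence and is bounded by an integer $K$, then some integer flow bounded by $K$ has the same divergence.

\begin{lemma}\label{round}
Let $\Gamma$ be a finite connected graph, and let $f:V(\Gamma)\to\R$ have integer sum. Then there is $g:V(\Gamma)\to\Z$ with $|f-g|<1$ such that $f-g$ is the divergence of a flow bounded by $1$.
\end{lemma}
\begin{proof}
List the vertices $v_1,v_2,\dots$ of a rooted spanning tree in depth-first order. Put $F_i:=\sum_{j\le i}f(v_j)$ and $g(v_i):=\lfloor F_i\rfloor-\lfloor F_{i-1}\rfloor$. Then $f-g$ has sum $0$, and its sum over any interval of the list lies in $(-1,1)$. A vertex together with its descendants forms an interval. Let each vertex send the corresponding sum to its parent.
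\end{proof}

\subsection{Connected boundaries}

Call $S$ \emph{triangular} if $G$ has a presentation over $S$ with relators of length at most $3$. If $G$ is finitely presented, then the non-trivial elements of a large enough ball, in any word metric, form a triangular set.

For $U\subseteq G$ let $\partial U$ be the set of edges with exactly one end in $U$. We view $\partial U$ as a graph by joining two edges when they lie in a common triangle. The following is well known \cite{BB,Tim}.

\begin{lemma}\label{cut}
Suppose $S$ is triangular, and both $U$ and $G\setminus U$ are connected. Then $\partial U$ is connected. In particular, its ends on either side induce a connected subgraph of $G$.
\end{lemma}
\begin{proof}
Let $F$ be a component of $\partial U$. Every triangle, and hence every cycle, has an even number of edges in $F$. If $F\ne\partial U$, we can find a cycle that leaves $U$ through $F$ and returns through $\partial U\setminus F$, crossing $\partial U$ nowhere else. This is a contradiction.
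\end{proof}

A \emph{height labelling} is a map $\eta$ from the vertices to $\Z/3\Z$ that takes at most two values on each triangle. An edge $uv$ is \emph{flat} if $\eta(u)=\eta(v)$, and it \emph{rises} from $u$ to $v$ if $\eta(v)=\eta(u)+1$. When $S$ is triangular, a height labelling of $G$ determines, up to an additive constant, a \emph{height function} $h:G\to\Z$ that is constant along flat edges and increases by $1$ along rising ones (compare \cite{Coh}).

\subsection{Virtually free groups and subgroups}

The next lemma is essentially due to Bowen \cite{Bow} and Piantadosi \cite{Pia}. It provides the backward implication of Theorem~\ref{linear}, and we will also need it to construct tilings.

\begin{lemma}\label{vf}
Let $G$ be a finitely generated virtually free group. A tile set has a periodic tiling if and only if there is an invariant probability measure on its tilings of $G$, and this is decidable.
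\end{lemma}
\begin{proof}
Let $F$ be a free subgroup of finite index, of rank $k$. By grouping vertices into blocks, we can encode the tilings of $G$, effectively and $F$-equivariantly, as the colourings of $F$ in which each edge of the $i$th generator has its pair of colours in a given relation $R_i$.

An invariant measure yields probability distributions on $R_1,\dots,R_k$ all of whose marginals coincide. Their existence is a linear feasibility problem, so it is decidable, and if there is a solution then there is a rational one. Clearing denominators, we obtain a finite coloured set and $k$ permutations of it that respect $R_1,\dots,R_k$ respectively. This is a periodic tiling. Finally, every finite orbit carries an invariant measure.
\end{proof}

We use standard facts about graphs of groups \cite{Ser}, in particular that a finite graph of finite groups has a virtually free fundamental group.

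\begin{lemma}\label{sub}
Let $G$ be finitely presented, residually finite, and not virtually free.
\begin{enumerate}
\item[(i)] The periodic domino problem of any subgroup of finite index reduces to that of $G$.
\item[(ii)] The same holds for some finitely presented 1-ended subgroup of $G$.
\item[(iii)] If $G$ is not 1-ended, then it is large.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H\le G$ be finitely generated, and suppose that each subgroup $H_0$ of finite index in $H$ contains $H\cap N$ for some normal subgroup $N$ of finite index in $G$. Regard a tile set for $H$ as one for $G$. If it tiles a finite $G$-set, then it tiles a finite $H$-set. Conversely, if it tiles $H_0\backslash H$, then it tiles each $H$-orbit of $G/N$, and hence $G/N$. This proves (i); see also \cite{CP}.

By Dunwoody's theorem \cite{Dun}, $G$ is the fundamental group of a finite graph of groups whose edge groups are finite, and whose vertex groups are finitely presented and have at most one end. Some vertex group $H$ is 1-ended. Given $H_0$, divide each vertex group by a normal subgroup of finite index that meets the incident edge groups trivially, choosing it inside $H_0$ in the case of $H$. We obtain a virtually free quotient of $G$ in which the chosen finite quotient of $H$ embeds. A finite quotient in which it still embeds provides $N$. This proves (ii).

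For (iii), Stallings' theorem gives a non-trivial splitting $A*_CB$ or $A*_C$ with $C$ finite, and we may assume that $A$ is infinite. Choose a finite quotient of $G$ in which $C$ embeds, with index at least $3$ in the image of $A$ and at least $2$ in the image of $B$. Replacing the vertex groups by their images yields a quotient of $G$ that is virtually free and not virtually cyclic.
\end{proof}

\section{Groups that are not large}

In this section we prove Theorem~\ref{small}. A \emph{counter automaton} has integer counters $c_1,\dots,c_k$, initially $0$, and a finite digraph of \emph{instructions}. An instruction adds $1$ or $-1$ to a counter, or tests that a counter is $0$, or does nothing. Among the last kind are \textsf{start}, which has no in-neighbours, and \textsf{halt}, which has no out-neighbours. A \emph{successful run} is a directed walk from \textsf{start} to \textsf{halt} that passes all its tests. We only consider automata that test every counter just before halting.

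It is undecidable whether such an automaton has a successful run, because it can simulate a Minsky machine \cite{Min}. Indeed, to check that $c_i\ge0$ after a subtraction, it moves an arbitrary number of units from $c_i$ to a spare counter, tests $c_i=0$, and moves them back in the same way. The counters can be emptied similarly at the end.

By Lemma~\ref{sub}, it suffices to treat the two cases below. In each we turn a counter automaton into a tile set that has a periodic tiling exactly when there is a successful run.

\subsection{Groups mapping onto $\Z$}

Suppose $G$ is as in Theorem~\ref{small} and maps onto $\Z$. By a theorem of Bieri \& Strebel \cite{BiSt}, every finitely presented group that maps onto $\Z$ is an HNN extension of a finitely generated group. Let $H=\langle S_H\rangle$ be this group, and let $t$ be the stable letter. Note that $H$ is infinite, as $G$ is not virtually free.

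In any finite quotient of $G$, both associated subgroups have the same image as $H$. For otherwise $G$ would map onto an HNN extension of a finite group along proper subgroups, and so it would be large. Thus $t$ normalises the image of $H$. It follows that $t$ permutes the $H$-orbits of any finite $G$-set. We call these orbits \emph{levels}.

Label each point $y$ with a \emph{mode}, which is \textsf{reset}, \textsf{halve} or an instruction, and with a multiplier $\lambda\in\{2,1/3\}$. Both are required to be constant along $S_H$, hence on levels. Moreover, $y$ carries a vector $x(y)=(z,u,c_1,\dots,c_k)$ of integers in $[-6,6]$, with $z\ge1$. Write $Z,U,C_i$ for the sums of these entries over a level $L$, and $Z',U',C_i'$ for the sums over $Lt$.

We can impose a linear equation on these sums by a local rule: we ask that the corresponding expression in $x(y)$ and $x(yt)$ be the divergence of an integer flow, bounded by $4$, on the edges from $y$ to $ys$ with $s\in S_H\cup tS_Ht^{-1}$. The rules are as follows.
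\begin{enumerate}
\item As we pass from $y$ to $yt$, the modes \textsf{reset} and \textsf{halve} are followed by \textsf{halve} or \textsf{start}, the mode \textsf{halt} by \textsf{reset}, and any other instruction by one of its out-neighbours.
\item In mode \textsf{reset}, each point has $u\ge1$ and all $c_i=0$.
\item In modes \textsf{reset} and \textsf{halve} we have $2U'=U$ and $C_i'=C_i$.
\item An instruction other than \textsf{halt} has $U'=U$, and it updates or tests the $C_i$ with $U$ playing the role of $1$.
\item In every mode other than \textsf{halt} we have $Z'=\lambda Z$.
\end{enumerate}
The last rule is Kari's device for excluding periodicity \cite{Kar}.

Given a periodic tiling, consider a cycle of levels $L,Lt,\dots$. Since $Z>0$ and no non-empty product of multipliers equals $1$, some level has mode \textsf{halt}. The next level has $U>0$ and all $C_i=0$. From there $U$ stays positive until the next \textsf{halt}, and the instructions in between form a successful run with counters $C_i/U$.

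Conversely, suppose there is a successful run, with counters bounded by $N\ge1$. Precede it by one \textsf{reset} and $j-1$ modes \textsf{halve}, where $2^j\ge2N$, and let $p$ be the length of the resulting sequence. Choose a finite quotient of $G$ in which the image $\bar H$ of $H$ has order $m\ge6^p$. Then $G$ maps onto $\bar H\rtimes\Z$, with $t$ generating $\Z$. The cosets of $\langle t^p\rangle$ in this group form a cycle of $p$ levels of size $m$.

Start with $Z=U$ equal to a multiple of $6^p$ in $[m,2m]$, and choose $\lambda=2$ exactly when $Z<3m$. Then all the sums prescribed by the rules are integers of absolute value at most $6m$, and $Z\ge m$ throughout. Spread each sum evenly over its level, and round using Lemma~\ref{round}. Each imposed expression vanishes before rounding, and the absolute values of its coefficients add up to at most $4$. After rounding it is therefore the divergence of a flow bounded by $4$, which we can take to be integral. This is a periodic tiling.

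\subsection{Groups that do not virtually map onto $\Z$}

Suppose now that $G$ is as in Theorem~\ref{small}, is 1-ended, and has no subgroup of finite index that maps onto $\Z$. Fix a triangular $S$.

We represent the counters by the vector $(1,c_1,\dots,c_k,c_1^2,\dots,c_k^2)$, and call its coordinates $u,c_i,s_i$. Let $\mathbf e:=(1,0,\dots,0)$. Each instruction $q$ then acts by an invertible matrix $A_q$. Adding $\epsilon=\pm1$ to the $i$th counter is the map $c_i\mapsto c_i+\epsilon u$, $s_i\mapsto s_i+2\epsilon c_i+u$, and the other instructions act trivially.

Extend the digraph by three \emph{modes} $+$, $-$ and \textsf{sea}, with arcs from \textsf{halt} to $\pm$ and from $\pm$ to \textsf{sea}. Let $A_\pm:=\pm\mathrm{Id}$ and $A_{\textsf{sea}}:=\mathrm{Id}$. The instructions count as modes too. The rules are as follows.
\begin{enumerate}
\item There are two height labellings $\eta,\eta'$. A vertex is \emph{marked} if no edge rises to it with respect to $\eta'$. From now on, flat and rising refer to $\eta$.
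\item Each vertex has a mode, which is \textsf{start} if it is marked. Modes are constant along flat edges, and follow an arc of the digraph along rising edges.
\item Each rising edge carries a vector in $\{-1,0,1\}^{2k+1}$. It has $u\ge0$ unless the edge enters the mode \textsf{sea}, and it has $s_i=0$ if the edge leaves a test of $c_i$.
\item There is a vector-valued integer flow $\phi$ on the flat edges, with coordinates bounded by $5\Delta+1$, such that each vertex $v$, of mode $q$ say, satisfies
\[
A_q\,\mathrm{in}(v)-\mathrm{out}(v)+\mathbf 1_{v\text{ marked}}\,\mathbf e=\dv\phi(v).
\]
Here $\mathrm{in}(v)$ and $\mathrm{out}(v)$ are the sums of the vectors on the edges rising to and from $v$.
\end{enumerate}

\begin{lemma}
If there is a periodic tiling, then there is a successful run.
\end{lemma}
\begin{proof}
We may assume that we have a tiling of a finite quotient $Q=G/N$ in which $B_1(3)$ embeds. An integer flow on $Q$ that sums to $0$ around triangles defines a homomorphism $N\to\Z$, which must be trivial. Hence it sums to $0$ around every cycle. In particular $\eta'$ comes from a function $Q\to\Z$, and a vertex minimising this function is marked.

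A \emph{piece} is a component of the spanning subgraph of flat edges. Let $R$ be the digraph on the pieces with one arc from $P$ to $P'$ if some edge rises from $P$ to $P'$. The flow equal to $1$ on all edges from $P$ to $P'$, and to $0$ on the other edges, sums to $0$ around triangles. So no arc lies in an undirected cycle, that is, $R$ is an oriented tree.

For an arc $f$ let $X(f)$ be the sum of the vectors on its edges. Summing rule 4 over a piece of mode $q$ with $j$ marked vertices gives
\begin{equation}\label{cons}
\sum_{f\text{ out}}X(f)=A_q\sum_{f\text{ in}}X(f)+j\,\mathbf e .
\end{equation}
Call $f$ \emph{live} if $X(f)$ has $u\ne0$. By \eqref{cons} and rule 3, a directed path of live arcs leads from each marked piece to a sea. Moreover, a sea entered by one live arc is entered by at least two.

Choose a live arc $f_0$ entering a sea, so that the component $Z$ of $R-f_0$ containing its tail is minimal. No live arc inside $Z$ enters a sea. Indeed, two such arcs would enter the same sea, and the tail side of one of them would be a proper subset of $Z$. Hence the path from each marked piece of $Z$ to $f_0$ is directed towards $f_0$.

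Induction from the leaves of $Z$, using \eqref{cons} and the invertibility of the $A_q$, now shows the following for $f=f_0$ and for each arc $f$ of $Z$. If $f$ points away from the head of $f_0$, then there is no marked vertex beyond it, and $X(f)=0$. Otherwise $X(f)$ is the sum, over the marked vertices $v$ behind $f$, of the vector obtained from $\mathbf e$ by applying the modes on the path from $v$ to $f$.

Since $f_0$ is live, $Z$ contains a marked vertex. Its path to $f_0$ spells a walk from \textsf{start} to \textsf{halt}, followed by $\pm$. On the arc leaving a test of $c_i$, the coordinate $s_i$ is $0$. It is also a sum of squares, one of which is the square of the value of $c_i$ along our walk. So the walk passes every test.
\end{proof}

\begin{lemma}
If there is a successful run, then there is a periodic tiling.
\end{lemma}
\begin{proof}
Let $q_0,\dots,q_T$ be the run followed by one of $\pm$, and let $X_t:=A_{q_t}\cdots A_{q_0}\mathbf e$. Thus $X_0=\mathbf e$ and $X_T=\pm\mathbf e$.

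Let $U_0$ be a finite superset of $B_1(r)$ with $|\partial U_0|$ minimum. Given $U_{t-1}$, let $U_t$ be a finite set containing $U_{t-1}$ and its neighbours, with $|\partial U_t|$ minimum. By minimality and 1-endedness, both $U_t$ and its complement are connected. So $\partial U_t$ is connected by Lemma~\ref{cut}.

Up to translation there are finitely many connected boundaries of each size, and each bounds only one finite set. Hence $m:=|\partial U_0|$ tends to infinity with $r$. Choose $r$ so that $m$ exceeds the absolute value of every entry of every $X_t$.

By minimality and Menger's theorem, there are $|\partial U_{t-1}|$ edge-disjoint paths from $U_{t-1}$ to $G\setminus U_t$. Concatenating such paths, we obtain $m$ edge-disjoint paths that cross each $\partial U_t$ exactly once.

Give $P_0:=U_0$ and $P_t:=U_t\setminus U_{t-1}$ height $t$ and mode $q_t$, and mark the vertex $1$. Put the vector $X_t/m$ on each of the $m$ edges of $\partial U_t$ used by our paths, and $0$ on its other edges. Then round each coordinate using Lemma~\ref{round} in the graph $\partial U_t$. The result obeys rule 3.

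Let $t\ge1$. Before rounding, the equation of rule 4 holds in $P_t$ if we send $X_t/m$ along each path. The rounding errors on $\partial U_{t-1}$ and $\partial U_t$ are divergences of flows bounded by $1$. Projecting each boundary edge to its end in $P_t$ turns these into flows in $P_t$ bounded by $\Delta$, because an edge lies in at most $\Delta$ triangles. The absolute row sums of $A_{q_t}$ are at most $4$. So rule 4 holds with a real flow bounded by $1+4\Delta+\Delta$, and hence with an integer one.

On each of $\partial U_0$ and $\partial U_T$ only one edge has a non-zero vector. In $P_0$ we send $\mathbf e$ along a path from the marked vertex to that edge.

Finally, take two distant translates of this pattern, one with each sign. Give all other vertices height $T+1$ and mode \textsf{sea}. By Lemma~\ref{cut} a path in the sea joins the two edges carrying $\pm\mathbf e$, and we send $\mathbf e$ along it. Transfer all this to a finite quotient of $G$ in which a large enough ball embeds. There, let $\eta'$ be the distance to the two marked vertices, modulo $3$.
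\end{proof}

This completes the proof of Theorem~\ref{small}.

\section{Large groups}

We now prove Theorem~\ref{main}. The time bound passes to finitely generated subgroups. So by Lemma~\ref{sub} and Theorem~\ref{small}, we may assume that $G$ is 1-ended and has an epimorphism $\pi$ onto the free group $F$ of rank $4$.

Generate $G$ by lifts $b_1,\dots,b_4$ of a basis of $F$ and finitely many elements of $\ker\pi$. Let $S$ consist of the non-trivial elements of length at most $k$, with $k$ so large that $S$ is triangular. Put $a_i:=b_i^k\in S$. Since $\pi(S)$ consists of words of length at most $k$,
\begin{equation}\label{geo}
\text{every reduced word in $a_1,\dots,a_4$ is a geodesic of $G$.}
\end{equation}
Note that $\Delta\ge8$. Throughout this section $n\ge100$.

\subsection{Counting the vertices of a ball}

A \emph{shell} of radius $t\ge0$ is the set of vertices with $|v|=t$ in one component of $\{v:|v|\ge t\}$. Shells are connected by Lemma~\ref{cut}. The neighbours of radius $t$ of a shell $C'$ of radius $t+1$ all lie in one shell $C$, and we call $C'$ a \emph{child} of $C$.

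Let $\Sigma_t$ be the shell of radius $t$ that belongs to the infinite component. It contains $a_i^{\pm t}$, and $\Sigma_{t+1}$ is one of its children. All other shells are \emph{side shells}.

A finite component of $\{v:|v|\ge t+1\}$ lies in $B_1(2t)$. Indeed, each of its vertices $v$ lies on a two-way infinite geodesic, and both halves of this geodesic meet $B_1(t)$, so that $2(|v|-t)\le2t$.

Put $\beta:=\Delta^3$ and $I:=2\Delta\beta^2$. For a side shell $C$ define recursively
\[
m(C):=\Big\lfloor \beta^{-1}\Big(I|C|+\sum_{C'\text{ child of }C}m(C')\Big)\Big\rfloor ,
\]
and let
\[
\Theta_n:=\sum_{t=0}^{2n}\beta^{-t}\Big(I|\Sigma_t|+\sum_{C\text{ side child of }\Sigma_t}m(C)\Big).
\]
Write $\Theta_n=\sum_{t=0}^{2n}\theta^n_t\beta^{-t}$, where the \emph{digits} $\theta^n_t$ are integers with $0\le\theta_t^n<\beta$ for $t\ge1$.

All shells involved lie in $B_1(4n)$. They can be determined from $B_1(4n+1)$, since a component of $\{v:t\le|v|\le 4n+1\}$ with $t\le 2n+1$ belongs to the infinite component exactly when it reaches radius $4n+1$. By our assumption on the word problem,
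\begin{equation}\label{time}
\text{the digits of $\Theta_n$ can be computed in time $2^{O(n)}$.}
\end{equation}

Given a height function $h$, an \emph{account} consists of three kinds of integers:
\begin{itemize}
\item a \emph{payment} $p(v,u)\in[0,I]$ for each edge rising from $u$ to $v$;
\item a flow $\phi$ on the flat edges, bounded by $\beta$;
\item a \emph{deposit} $D(v)\in[0,(\Delta+1)I]$ at each vertex.
\end{itemize}
They must satisfy the local rule
\begin{equation}\label{acc}
D(v)+\beta\sum_u p(v,u)+\dv\phi(v)\le I+\sum_w p(w,v)\qquad\text{for every }v.
\end{equation}
Thus each vertex earns $I$ coins, and $\beta$ coins are worth one coin a level lower.

The next lemma is the heart of the proof. Its second part says that a wrong height function cannot collect the amount $\Theta_n$.

\begin{lemma}\label{census}
Let $h$ be a height function, $o\in G$, and $a\in\{a_1,\dots,a_4\}$.
\begin{enumerate}
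\item[(i)] If $h(v)=h(o)+d(o,v)$ on $B_o(5n)$, then there is an account supported in $B_o(4n)$ with $D(oa^{-t})=\theta^n_t$ for $0\le t\le2n$.
\item[(ii)] Suppose that $h(oa^{-t})=h(o)+t$ for $0\le t\le2n$, and that some account has $D(oa^{-t})=\theta^n_t$ for these $t$. Then $h=h(o)+t$ on $o\Sigma_t$ for every $t\le n+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $o=1$ and $h(1)=0$.

(i) Process the shells involved in $\Theta_n$ in order of decreasing radius. In each choose a rooted spanning tree, with root $a^{-t}$ in the case of $\Sigma_t$, and work from the leaves to the root.

A vertex $v\ne1$ adds up $I$, the payments it receives, and the remainders passed to it. It divides the sum by $\beta$, pays the quotient to one lower neighbour, and passes the remainder to its parent in the tree. The root of $\Sigma_t$ deposits its remainder, and the root of a side shell discards it. The vertex $1$ deposits everything it has.

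By induction, each payment is at most $(I+\Delta I+\Delta\beta)/\beta\le I$, so that $D(1)\le(\Delta+1)I$. Each side shell $C$ pays $m(C)$ in total, and therefore $\sum_tD(a^{-t})\beta^{-t}=\Theta_n$. As $D(a^{-t})<\beta$ for $t\ge1$, the deposits are the digits of $\Theta_n$.

(ii) We have $h(v)\le|v|$ for all $v$. Call $v$ \emph{true} if equality holds, and \emph{false} otherwise. For a shell $C$, let $b(C)$ be the number of its false vertices. Let $p(C)$ and $D(C)$ be the total payments made by, and deposits at, its true vertices.

Let $v\in C$ be true. A vertex that pays $v$ has height $|v|+1$, so it is a true vertex of a child of $C$. A flat edge at $v$ leads either to a true vertex of $C$, or to a false vertex of a child of $C$. Summing \eqref{acc} over the true vertices of $C$ thus gives
\begin{equation}\label{shell}
D(C)+\beta p(C)+I\,b(C)\le I|C|+\sum_{C'\text{ child of }C}\big(p(C')+\Delta\beta\, b(C')\big).
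\end{equation}
Recall that $I=2\Delta\beta^2$. Dividing by $\beta$ and rounding down, we deduce by induction that $p(C)+2\Delta\beta\,b(C)\le m(C)$ for every side shell $C$.

Now apply \eqref{shell} to $\Sigma_t$, multiply by $\beta^{-t}$, and sum over $0\le t\le2n$. The vertices $a^{-t}$ are true, so the deposits contribute at least $\Theta_n$ to the left-hand side. The terms $I|\Sigma_t|$ and the side children contribute at most $\Theta_n$ to the right-hand side. The terms $p(\Sigma_t)$ with $1\le t\le2n$ cancel. Since $I-\Delta\beta^2=I/2$, we are left with
\[
\frac I2\sum_{t=0}^{2n}\beta^{-t}b(\Sigma_t)\le\beta^{-2n}\big(p(\Sigma_{2n+1})+\Delta\beta\,b(\Sigma_{2n+1})\big)\le 2I\Delta^{2n+2}\beta^{-2n}.
\]
For $t\le n+1$ this yields $b(\Sigma_t)\le4\Delta^{2n+2}\beta^{1-n}=4\Delta^{5-n}<1$.
\end{proof}

In particular, (i) shows that all digits come from one finite set. For $0\le j\le n$ put
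\[
q_n(j):=(\theta^n_{n-j},\ \theta^n_{n+j},\ \theta^n_j,\ \theta^n_{2n-j}).
\]
Swapping the two halves of $q_n(j)$ gives $q_n(n-j)$.

\subsection{The tile set}

Given a Turing machine $M$, we define an alternating machine $M^*$ in which each configuration has at most two successors. It runs in \emph{stages} $n=100,101,\dots$. In stage $n$ its tape has cells $0,\dots,n$, and it does the following.
\begin{enumerate}
\item It counts to $4^{cn}$, where $c$ is the constant chosen below.
\item It guesses two quadruples of digits in each cell, and branches universally into a \emph{side branch} and a \emph{main branch}. The side branch checks that the guesses in cell $j$ are $q_{n+1}(j)$ and $q_{n+1}(j+1)$, for every $j$.
\item The main branch keeps the guesses, and simulates $n$ steps of $M$ on the empty input. It accepts if $M$ halts. Otherwise a single \emph{growth step} produces the initial configuration of stage $n+1$.
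\end{enumerate}
Chandra, Kozen \& Stockmeyer \cite{CKS} proved that deterministic time $2^{O(n)}$ can be simulated in alternating space $O(n)$, with all computation paths halting. So by \eqref{time} the side branch fits on the tape, over a suitable alphabet. Each of its paths halts within $2^{cn}$ steps, for an integer $c\ge1$ that does not depend on $M$.

A \emph{record} of \emph{scale} $n$ is a word $r_0\dots r_n$ of the following form. The letter $r_0$ alone is flagged \emph{first}, $r_n$ alone is flagged \emph{last}, and each $r_j$ contains $q_n(j)$. Further tracks spell a configuration of stage $n$, either forwards or backwards. Every letter also contains this direction and the state of $M^*$.

Each successor of the configuration determines an \emph{offspring} $r'$ of $r$.
\begin{itemize}
\item For an ordinary step, $r'$ has $n+1$ letters and spells the successor in the opposite direction. The letter $r'_j$ contains the quadruple of $r_{n-j}$ with its halves swapped.
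\item For a growth step, $r'$ has $n+2$ letters and spells the successor forwards. Its quadruples are copied from the guesses. Whatever the direction of $r$, the guesses for $q_{n+1}(j)$ and $q_{n+1}(j+1)$ can be read from $r_{n-j}$, swapping halves if necessary.
\end{itemize}
The ends of $r'$ are flagged as before. Thus $r'$ is a record, provided in the second case that the guesses were correct. A finite automaton reading $r_nr_{n-1}\dots r_0$ alongside $r'_0r_1'\dots$ can check that $r'$ is an offspring of $r$.

Our tile set has three rules. The constant $K$ in the last one depends only on $G$, and is chosen in Section~\ref{build}.

\begin{enumerate}
\item[(R1)] There are $4^{20}$ \emph{layers}. Layer $\ell$ consists of a height labelling, with height function $h_\ell$, one account for each of $a_1,\dots,a_4$, and a letter or a blank at each vertex. Letters and blanks are constant along the flat edges of the layer.
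\end{enumerate}

A vertex $o$ whose letter in layer $\ell$ is flagged first is a \emph{centre} of that layer. It is \emph{sound}, of scale $n$, if $h_\ell=h_\ell(o)+t$ on $o\Sigma_t$ for all $t\le n$, and the letters on $o\Sigma_0,\dots,o\Sigma_n$ form a record. Each of these sets then has a single letter, because it is connected.

\begin{enumerate}
\item[(R2)] No centre has a rejecting state. A centre $o$ of layer $\ell$ has no \emph{links} if its state is accepting, one for each successor if it is universal, and one otherwise. A link names a layer $\ell'$ and a generator $a\in\{a_1,\dots,a_4\}$, and distinct links of $o$ name distinct generators.

Follow the line $(oa^j)_{j\in\Z}$ from $o$ in each direction, up to the first letter of layer $\ell$ that is flagged last. On this segment we require the following.
\begin{itemize}
\item $h_{\ell'}$ decreases by $1$ whenever $j$ increases by $1$.
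\item The deposit at $oa^j$ in the $a$-account of layer $\ell'$ equals an entry of the quadruple $q_n(\cdot)$ held there in layer $\ell$: the first entry if $j\ge0$, and the second if $j<0$.
\item The letters of layer $\ell'$, read from the positive end of the segment, begin with an offspring of the word that layer $\ell$ spells from $o$ to that end. For a universal state, this is the offspring of the link's own successor.
\end{itemize}
\end{enumerate}

A finite automaton can check these conditions. To make (R2) local, we write its run along the segment, on a track reserved for the pair $(\ell,a)$. The run must be present at $o$, and must extend in each direction until it meets a flag. There it must have an initial or an accepting state, according to the direction.

Call a vertex \emph{initial} if, in some layer, it is a sound centre whose record spells the initial configuration of stage $100$. This is a local condition.

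\begin{enumerate}
\item[(R3)] There is an integer flow, bounded by $K$, whose divergence is at least $1$ at every vertex that is not initial.
\end{enumerate}
Flows of this kind were used to exclude periodic tilings by Block \& Weinberger \cite{BW}. The whole tile set is computable from $M$.

\begin{lemma}\label{sound}
If there is a periodic tiling, then $M$ halts.
\end{lemma}
\begin{proof}
Consider a tiling of $G$ that is invariant under a normal subgroup $N$ of finite index. The divergences in (R3) add up to $0$ over $G/N$, so there is an initial vertex.

Let $o$ be a sound centre of scale $n$, with a link naming $\ell'$ and $a$. Since $a^{\pm t}\in\Sigma_t$, the segment of this link is $\{oa^j:|j|\le n\}$, and both its halves spell the record of $o$. By (R2), the hypotheses of Lemma~\ref{census}(ii) hold in layer $\ell'$ at the vertex $o':=oa^n$. Hence, for each $t\le n+1$, the connected set $o'\Sigma_t$ has height $h_{\ell'}(o')+t$, and carries the same letter as $o'a^{-t}$. These letters spell an offspring of the record of $o$. So $o'$ is a sound centre, unless the link is a growth step based on incorrect guesses.

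Now start from the initial vertex and follow the links. A side branch has no growth steps, so if it begins at a sound centre then all its centres are sound. None of them rejects, so they form an accepting computation tree, and the guesses of that stage are correct. By induction, all centres of the main branch are sound.

If $M$ does not halt, we thus find a sound centre $o$ of scale larger than $i:=[G:N]$. But $oa^i$ has the same labels as $o$, while only one letter of a record is flagged first.
\end{proof}

\subsection{Constructing a periodic tiling}\label{build}

It remains to prove the converse of Lemma~\ref{sound}. Rule (R3) demands a density of initial vertices that is independent of the length of the computation. We achieve this by letting many copies of the computation merge as they proceed.

Suppose that $M$ halts. Then $M^*$ has a finite accepting computation tree. It consists of a main path $z_0\dots z_T$, with a side tree attached to one node in each stage.

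Form a larger tree $\mathcal T$ with $2^{T-t}$ copies of $z_t$, in which each copy of $z_{t+1}$ is the successor of two copies of $z_t$. Each copy has its own side tree, if $z_t$ has one. We call the copies of $z_t$ the \emph{main nodes of time} $t$, and the copies of $z_0$ the \emph{sources}.

\medskip
\emph{Placing $\mathcal T$ in $G$.} The degrees of $\mathcal T$ are at most $4$, so we can properly colour its edges with $a_1,\dots,a_4$. Place the nodes in $G$ so that, if $x$ has scale $n$ and an edge of colour $a$ joins it to a successor $x'$, then $x'=xa^n$. By \eqref{geo}, distances in $G$ add up along the paths of $\mathcal T$.

The \emph{zone} of a node $x$ of scale $n$ is $B_x(5n)$. The scales of adjacent nodes differ by at most $1$, so a path of $20$ edges starting at $x$ has length at least $20n-210>10n$ in $G$. Hence nodes whose zones meet are fewer than $20$ edges apart. We can therefore assign layers to the nodes so that nodes of the same layer have disjoint zones.

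In the layer of $x$, use the height function $\min(d(x,\cdot)-5n,0)$, and write the $t$th letter of the record of $x$ at all vertices at distance $t\le n$ from $x$. For each predecessor of $x$, of scale $n'$ and with an edge of colour $a$, use the $a$-account that Lemma~\ref{census}(i) provides for $n'$. Add the links to the successors of $x$, with the runs of their automata. Everything else is blank or $0$.

The data belonging to $x$ are supported in its zone. The rules (R1) and (R2) hold, and they still hold if we keep only the data of a set of nodes that is closed under taking successors.

The \emph{body} $W(x)$ of a main node $x$ is the union of the zones of $x$ and of its side tree, if any. Let $x$ have time $t$ and scale $n$. Then $n=100$ or $4^{c(n-1)}\le t$, so the size of a zone is bounded by a polynomial in $t$. If $x$ has a side tree then $t\ge4^{cn}$, so this tree has depth at most $\sqrt t+1$. Therefore
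\[
|W(x)|\le c_12^{t/4},
\]
where $c_1\ge1$ is an integer depending only on $G$. We put $\delta:=1/(24c_1^2)$ and $K:=5/\delta+1$.

\medskip
\emph{Packing copies of $\mathcal T$.} Choose a finite quotient $Q$ of $G$ in which a ball containing all the zones embeds. Let $\bar G$ be the image of $G$ in $F\times Q$. This group is virtually free, and $a_1,\dots,a_4$ freely generate a subgroup of it. We identify $\mathcal T$ and its zones with their images in $\bar G$.

Select each $g\in\bar G$ independently with probability $\delta2^{-T}$, and let $(\Omega,\PP)$ be the resulting probability space. Let $g$ be selected, and let $x$ be a main node of time $t$. Call the pair $(g,x)$ \emph{spoilt} if $gW(x)$ meets $g'W(x')$ for some selected $g'\ne g$ and some main node $x'$ of time $s\ge t$.

For given $x$ and $x'$, at most $|W(x)||W(x')|$ elements $g'$ can cause this. Fix a source, and condition on $g$ being selected. The probability that $(g,x)$ is spoilt for some $x$ on the path from this source to the node of time $T$ is at most
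\[
\sum_{0\le t\le s\le T}2^{T-s}\cdot c_1^2\,2^{(s+t)/4}\cdot\delta2^{-T}\le\delta c_1^2\sum_{s\ge0}(s+1)2^{-s/2}\le12\,\delta c_1^2=\tfrac12 .
\]
For each selected $g$, keep the $g$-translates of all such paths that have no spoilt node, together with their side trees.

Bodies kept for different $g$ are disjoint, since otherwise one of them with the smaller time would be spoilt. So the kept data lift to a labelling of $G$ that satisfies (R1) and (R2). The event $A$ that the identity of $\bar G$ is a kept source has probability at least $2^T\cdot\delta2^{-T}/2=\delta/2$, and kept sources are initial.

\medskip
\emph{The flow.} We use the spectral gap of the Bernoulli shift, much as Lyons \& Nazarov \cite{LN} do. The free group $\langle a_1,\dots,a_4\rangle$ acts freely on the non-empty finite subsets of $\bar G$, which index the Walsh basis of the mean-zero functions in $L^2(\Omega)$. So it acts on these functions as a multiple of its regular representation, in which $\sum_i(a_i+a_i^{-1})$ has norm $2\sqrt7$ by Kesten's theorem \cite{Kes}. Hence every event $E$ disjoint from $A$ satisfies
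\[
\sum_{i=1}^4\PP(E\,\triangle\,a_iE)\ge(8-2\sqrt7)\,\PP(E)(1-\PP(E))\ge\delta\,\PP(E).
\]
Let $f\in L^1(\Omega)$ vanish on $A$, and put $\nabla_if(\omega):=f(\omega)-f(a_i^{-1}\omega)$. Integrating the last inequality over the level sets of $|f|$, we obtain
\[
\Big|\int f\,\Big|\le\delta^{-1}\sum_i\|\nabla_if\|_1.
\]
By the Hahn--Banach theorem there are $\psi_1,\dots,\psi_4\in L^\infty(\Omega)$, bounded by $1/\delta$, such that $\int f=\sum_i\int\psi_i\nabla_if$ for all such $f$. This means that
\[
\sum_i\big(\psi_i(\omega)-\psi_i(a_i\omega)\big)=1\qquad\text{for almost every }\omega\notin A.
\]
Send $\lfloor5\psi_i(g^{-1}\omega)\rfloor$ from $g$ to $ga_i$, for every $g$ and $i$. This integer flow is bounded by $K$. Almost surely its divergence is at least $5-4=1$ at every vertex that is not a kept source, so (R3) holds.

We have constructed an invariant random tiling of the virtually free group $\bar G$. By Lemma~\ref{vf}, our tile set tiles a finite $\bar G$-set, which is also a finite $G$-set. Together with Lemma~\ref{sound}, this shows that there is a periodic tiling if and only if $M$ halts. This completes the proof of Theorem~\ref{main}, and hence of Theorem~\ref{linear}.

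\section{Questions}\label{questions}

The time bound in Theorem~\ref{main} was used only in \eqref{time}: a ball of radius $n$ provides $n$ tape cells, and these must suffice to compute the digits for the next ball. We do not know how to avoid it.

\begin{problem}
Is the periodic domino problem undecidable on every finitely presented, residually finite group that is not virtually free?
\end{problem}

By our results, a counterexample would have to be large, and its word problem could not be solvable in time $2^{O(n)}$.

Finite presentability is more deeply involved, as it provides both the height functions and the connected shells.

\begin{problem}
Does Theorem~\ref{linear} hold for all finitely generated linear groups?
\end{problem}

Finally, our tile sets for large groups always tile $G$, because on a non-amenable group (R3) can be satisfied without initial vertices. To treat the ordinary domino problem in a similar way, one would have to force initial vertices to appear everywhere, even deep inside the zones of larger computations.

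\begin{problem}
Does the Ballier--Stein conjecture hold for finitely presented groups whose word problem is solvable in time $2^{O(n)}$?
\end{problem}

\end{document}
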